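\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\EGL{E_\mathrm{GL}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\C{\mathbb{C}}
\newcommand\loc{{\mathrm{loc}}}
\newcommand\e{\varepsilon}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Flux branching in type-I superconductors]
{A short proof of the scaling law for flux branching in type-I superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Conti, Otto and Serfaty on the
minimal Ginzburg-Landau energy of a periodic type-I superconducting slab in a weak
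perpendicular field. The lower bound rests on a pointwise inequality for the vorticity and
on one explicit test function. The upper bound uses congruent square flux tubes whose
positions are given by a closed formula. Flux quantization is obtained by rounding the
field strengths and has no influence on the geometry. One choice of length scales serves
for both scaling regimes. The proof also shows how large the period has to be.
\end{abstract}
\maketitle

\section{Introduction}
A plate of type-I superconductor in a weak perpendicular magnetic field separates into two
phases. The superconducting phase expels the field, and the flux crosses the plate through
tubes of normal phase, each carrying an integer number of flux quanta. Thick tubes save
interfacial energy, whereas the field outside the plate is cheaper if the tubes are thin.
Landau \cite{Landau} predicted that the tubes therefore branch as they approach the surface.

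In the Ginzburg-Landau model the state of the slab $\R^2\times(0,T)$ is described by a
complex order parameter $u$, defined on the slab, and a vector potential $A:\R^3\to\R^3$.
With $Q_L:=(0,L)^2$ and $Q_{L,T}:=Q_L\times(0,T)$, the energy of one horizontal period is
\begin{equation*}
 \EGL[u,A]:=\int_{Q_{L,T}}\Big[|\nabla_Au|^2+\frac{\kappa^2}{2}(1-|u|^2)^2\Big]dx
 +\int_{Q_L\times\R}|B-be_3|^2\,dx .
\end{equation*}
Here $\nabla_Au:=\nabla u-iAu$, the magnetic field is $B:=\nabla\times A$, the applied
field is $be_3$, and $\kappa$ is the Ginzburg-Landau parameter. A pair $(u,A)\in H^1_\loc$
of finite energy is \emph{admissible} if each of its translates by $L\Z^2\times\{0\}$ has
the form $(ue^{i\varphi},A+\nabla\varphi)$ with $\varphi\in H^2_\loc$. We write
$H^1_{\mathrm{per}}$ for the set of admissible pairs. The cost of the flux pattern is
\begin{equation*}
 E[u,A]:=\EGL[u,A]-(\sqrt2\,\kappa b-b^2)L^2T .
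\end{equation*}

Energy scaling laws for branched patterns were proved for martensites by Kohn and M\"uller
\cite{KM}, and for a sharp-interface model of superconductors in \cite{CKO,CCKO}; see
\cite{CO} for the related interpolation inequalities. Conti, Otto and Serfaty \cite{COS}
obtained the scaling law for the full functional $\EGL$. Later work derived a branched
transport limit \cite{CGOS} and studied the minimizers of such reduced models
\cite{DGR,LY}. As far as we know, the proof in \cite{COS} has remained the only one that
covers the whole range of parameters. We give a simpler one.

\begin{theorem}\label{theomain}
Let $\kappa,b,L,T>0$ satisfy $bL^2\in2\pi\Z$ and
\begin{equation}\label{eqparam}
 8b\le\kappa\le\frac12,\qquad \kappa T\ge1 .
\end{equation}
Set $L_1:=T^{2/3}(\kappa b)^{-1/6}$, $L_2:=T^{4/7}\kappa^{1/14}b^{-1/2}$ and
$L_*:=\max\{L_1,L_2\}$. If $L\ge L_*$, then
\begin{equation}\label{eqmain}
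 \min_{H^1_{\mathrm{per}}}E\sim
 S:=\min\big\{b\kappa^{3/7}T^{3/7}L^2,\ b^{2/3}\kappa^{2/3}T^{1/3}L^2\big\}.
\end{equation}
More generally, if $\kappa bL^2\ge1$, then
\begin{equation}\label{eqgeneral}
 \min_{H^1_{\mathrm{per}}}E\sim\Big(1+\frac{L_*}{L}\Big)S .
\end{equation}
\end{theorem}

The constants implicit in $\sim$, $\lesssim$ and $\gtrsim$ are universal. The scaling law
\eqref{eqmain} is the main theorem of \cite{COS}. It is a special case of
\eqref{eqgeneral}, because $\kappa bL_2^2=(\kappa T)^{8/7}\ge1$.

\begin{remark}\label{remL}
The hypothesis on the period is printed in \cite[(4.2)]{COS} as $L\ge8\min\{L_1,L_2\}$ (we
refer throughout to the arXiv version). This minimum should be a maximum. The construction
in \cite{COS} uses $L\ge8L_1$ if $\sqrt2\,b\ge\kappa^{5/7}T^{-2/7}$, and $L\ge8L_2$
otherwise. In either case $L\ge L_*$, so Theorem \ref{theomain} covers every case proved
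there. With the minimum the statement is false. Indeed, take $\kappa=1/2$, $b=1/16$ and the
least $L\ge8L_2$ with $bL^2\in2\pi\Z$. Then \eqref{eqgeneral} gives
$\min E\sim T^{2/21}S$ as $T\to\infty$.
\end{remark}

Our lower bound keeps the plan of \cite{CCKO,COS}: the flux is concentrated on a good
horizontal section, it cannot move far, and concentration at the surface is expensive. The
difficulty in \cite{COS} is that $B$ is small in the superconducting phase only in weak
norms. We follow instead the vorticity $\mu$, a standard object in the theory of type-II
superconductors \cite{SS}. It is divergence free and carries the same flux as $B$, but it
obeys the Meissner condition \emph{pointwise}, up to the energy density; see
\eqref{eqkey}. This inequality gives the volume of the normal phase, the concentration of
the flux and the transport estimate. The argument needs no fractional Sobolev norms and no
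distinction between the regimes.

The upper bound in \cite{COS} quantizes the flux by adapting the geometry. This takes a
recursive subdivision into rectangles, applied twice, and volume-preserving deformations
between rectangles of different shapes. We stop the branching well above the coherence
length $1/\kappa$, which makes it affordable to round the field strength in each tube
instead. All tubes can then have the same square section, and the normal region is the
product of a one-dimensional pattern with itself.

Several ingredients are taken from earlier work and are reproved here. The splitting of
the energy, the surface estimate \eqref{eqsurface}, and the Fourier formulas for the outer
field and for $A$ come from \cite{COS}. Our test function is a variant of the truncated
averages of \cite{CNO,CCKO,COS}, and the shape of the trees is that of \cite{CKO,COS}.
Describing a tree by the paths of its particles is customary in branched transport
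\cite{BCM}. Rounding partial sums is a classical device, and so is the use of local
averages to estimate a negative Sobolev norm, which appears in a related problem in
\cite{DGR}.

Section \ref{secprelim} introduces the vorticity and the relevant lengths. The lower bound
is proved in Section \ref{seclower} and the upper bound in Section \ref{secupper}.

\section{Preliminaries}\label{secprelim}
\subsection{Notation}
We assume \eqref{eqparam} throughout, and write
\begin{equation*}
 h:=\frac{\kappa}{\sqrt2},\qquad \Phi:=bL^2
\end{equation*}
for the critical field and the total flux. A prime denotes the two horizontal components of
a vector, and $Q(z):=Q_L\times\{z\}$. Periodic means $L\Z^2$-periodic in $x'$. We usually
omit the volume and area elements from integrals.

Replacing $u$ by $u/\max\{1,|u|\}$ preserves admissibility and increases neither
$|\nabla_Au|$ nor the potential term. Hence \emph{we only consider pairs with $|u|\le1$}.

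If $V$ is periodic, locally integrable and divergence free in a horizontal layer, then
\begin{equation}\label{eqdiv}
 \int_{Q(t)}V_3\psi-\int_{Q(s)}V_3\psi=\int_{Q_L\times(s,t)}V'\cdot\nabla'\psi
\end{equation}
for all heights $s<t$ outside a null set and all periodic Lipschitz functions $\psi(x')$.
The null set is independent of $\psi$, since by approximation it suffices to consider the
countably many Fourier modes. If $B$ is periodic and divergence free on $\R^3$, and
$B-be_3\in L^2(Q_L\times\R)$, the choice $\psi=1$ shows that
\begin{equation}\label{eqflux}
 \int_{Q(z)}B_3=\Phi\qquad\text{for a.e. }z\in\R .
\end{equation}

\subsection{The bulk energy and the vorticity}
For an admissible pair we set $\rho:=|u|^2$ and $\chi:=(1-\rho)^2$. The function $\chi$
plays the role of the indicator of the normal phase. We define
\begin{equation*}
 g:=\begin{cases}
 |\nabla_Au|^2+|B-h(1-\rho)e_3|^2&\text{if }0<x_3<T,\\
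 |B-be_3|^2&\text{otherwise,}
 \end{cases}
\end{equation*}
and put $G(z):=\int_{Q(z)}g$ and $G:=\int_\R G(z)\,dz$. In the slab, the current and the
vorticity are
\begin{equation*}
 j_A:=\operatorname{Im}(\bar u\,\nabla_Au),\qquad \mu:=B+\nabla\times j_A .
\end{equation*}
All these quantities are gauge invariant, hence periodic, and $\Div\mu=0$. Since
$\nabla\rho=2\operatorname{Re}(\bar u\,\nabla_Au)$, we have
\begin{equation}\label{eqjrho}
 |j_A|\le\sqrt{\rho g},\qquad|\nabla\rho|\le2\sqrt{\rho g}.
\end{equation}

\begin{lemma}\label{lemmavort}
We have $\frac14G\le E\le2G$. Moreover $\int_{Q(z)}\mu_3=\Phi$ for a.e.\ $z\in(0,T)$, and
\begin{equation}\label{eqkey}
 |\mu-h\chi e_3|\le\sqrt{\chi g}+g\qquad\text{a.e. in }Q_{L,T}.
\end{equation}
\end{lemma}

\begin{proof}
The curl of $j_A=\operatorname{Im}(\bar u\nabla u)-\rho A$ is
$\operatorname{Im}(\nabla\bar u\times\nabla u)-\nabla\rho\times A-\rho B$. In other words,
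\begin{equation}\label{eqcurl}
 \nabla\times j_A=J-\rho B,\qquad\text{where }
 J:=2\operatorname{Re}(\nabla_Au)\times\operatorname{Im}(\nabla_Au).
\end{equation}
Clearly $|J|\le|\nabla_Au|^2\le g$. Thus
$\mu-h\chi e_3=(1-\rho)\big(B-h(1-\rho)e_3\big)+J$, which gives \eqref{eqkey}. By
periodicity $(\nabla\times j_A)_3$ has integral zero on almost every section. Hence
$\int_{Q(z)}\mu_3=\Phi$ and $\int_{Q(z)}\rho B_3=\int_{Q(z)}J_3$. Expanding the squares and
using \eqref{eqflux}, we find
\begin{equation*}
 E-G=\int_{Q_{L,T}}\big[2(h-b)(B_3-b)-2h\rho B_3\big]=-2h\int_{Q_{L,T}}J_3 .
\end{equation*}
Since $2h\le3/4$, it follows that $|E-G|\le\frac34G$.
\end{proof}

\subsection{The length scales}
Both bounds involve the same two lengths,
\begin{equation*}
 \ell:=\max\big\{T^{4/7}\kappa^{-3/7},\ 2b^{1/3}T^{2/3}\kappa^{-2/3}\big\},
 \qquad r:=\frac{T}{\sqrt{\kappa\ell}} .
\end{equation*}
One should think of $\ell$ as the width of the trunk of a tree, and of $r$ as the width of
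its crown. By \eqref{eqparam}, both entries of the maximum are at most $(T^2/\kappa)^{1/3}$,
and the first is at least $1/\kappa$. Therefore
\begin{equation}\label{eqorder}
 2\le\frac1\kappa\le\ell\le r\le T .
\end{equation}
The definition of $\ell$ says precisely that
\begin{equation}\label{eqtwo}
 Tr\le\kappa\ell^3\quad\text{and}\quad\frac{r^2}{\ell^2}\le\frac{\kappa}{8b},
 \qquad\text{with equality in at least one of the two.}
\end{equation}
Finally, $S\sim\Phi T/\ell$ and $SL_*/L=(\kappa\Phi)^{1/2}T$. By Lemma \ref{lemmavort},
Theorem \ref{theomain} thus follows from Theorem \ref{theolower}, Lemma \ref{lemmasmall}
and Theorem \ref{theoupper} below. The existence of a minimizer is checked in Remark
\ref{remmin}.

\section{Lower bound}\label{seclower}
In this section $(u,A)$ is any admissible pair. The quantization condition is not needed.

\subsection{Volume and surface of the normal phase}
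\begin{lemma}\label{lemmasection}
For a.e.\ $z\in(0,T)$,
\begin{gather}
 \Big|h\int_{Q(z)}\chi-\Phi\Big|\le\frac h4\int_{Q(z)}\chi+\frac2h\,G(z),\label{eqvolume}\\
 \int_{Q(z)}\big[\kappa^2\chi(1-\chi)+\kappa|\nabla'\chi|\big]\lesssim G(z).\label{eqsurface}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{eqvolume}, integrate \eqref{eqkey} and use $\sqrt{\chi g}+g\le h\chi/4+2g/h$.

For \eqref{eqsurface}, multiply the third component of \eqref{eqcurl} by
$1-\rho\in H^1\cap L^\infty$ and integrate by parts in $x'$. By \eqref{eqjrho},
\begin{equation*}
 \int_{Q(z)}\rho(1-\rho)B_3\le\int_{Q(z)}\big[|J|+|\nabla\rho|\,|j_A|\big]\le3G(z).
\end{equation*}
Since $g\ge\rho\big(B_3-h(1-\rho)\big)^2\ge h^2\rho\chi-2h\rho(1-\rho)B_3$, we deduce
$\kappa^2\int_{Q(z)}\rho\chi\lesssim G(z)$. It remains to note that $1-\chi\le2\rho$ and
$\kappa|\nabla\chi|\le4\kappa\sqrt{\chi\rho g}\le2\kappa^2\rho\chi+2g$.
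\end{proof}

\subsection{Proof of the lower bound}
\begin{theorem}\label{theolower}
For every $L>0$ and every admissible pair, $G\gtrsim\Phi T/\ell$.
\end{theorem}

\begin{proof}
Suppose that $G\le\delta^2\Phi T/\ell$ with $\delta\in(0,1]$. We show that this is
impossible if $\delta$ is a small universal constant. The heights $z\in(0,T)$ with
$G(z)\le\delta^2\Phi/\ell$ form a set of positive measure. Fix one outside the null sets
of \eqref{eqdiv} and of the two lemmas. Since $\kappa\ell\ge1$, \eqref{eqvolume} gives
\begin{equation*}
 \int_{Q(z)}\chi\lesssim\frac\Phi\kappa,\qquad\int_{Q_{L,T}}\chi\lesssim\frac{\Phi T}\kappa .
\end{equation*}
From \eqref{eqkey}, the Cauchy-Schwarz inequality and $\ell\ge\sqrt{\kappa\ell}\ge1$ we then
obtain
\begin{equation}\label{eqL1}
 \int_{Q(z)}|\mu_3-h\chi|\lesssim\delta\Phi,\qquad
 \int_{Q_{L,T}}|\mu'|\lesssim\frac{\delta\Phi T}{\sqrt{\kappa\ell}}=\delta\Phi r .
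\end{equation}

\medskip\noindent\emph{Interior term.}
We use the periodic test function
\begin{equation*}
 \psi(x'):=\min\Big\{1,\ \frac1{2\pi\ell^2}\int_{\R^2}e^{-|x'-y'|/r}\chi(y',z)\,dy'\Big\}.
\end{equation*}
Differentiating and integrating the kernel, we see that
\begin{equation}\label{eqpsi}
 |\nabla'\psi|\le\frac\psi r\le\frac1r,\qquad
 \int_{Q_L}\psi\le\frac{r^2}{\ell^2}\int_{Q(z)}\chi .
\end{equation}
As $r\ge\ell$, we also have $\psi\ge\phi*\chi(\cdot,z)$, where
$\phi(x'):=e^{-|x'|/\ell}/(2\pi\ell^2)$ is a probability density with first moment $2\ell$.
Hence $\chi(1-\psi)\le\chi(1-\chi)+|\chi-\phi*\chi|$ on $Q(z)$, and \eqref{eqsurface} yields
\begin{equation*}
 h\int_{Q(z)}\chi(1-\psi)\le h\int_{Q(z)}\big[\chi(1-\chi)+2\ell|\nabla'\chi|\big]
 \lesssim\ell\,G(z)\le\delta^2\Phi .
\end{equation*}
By \eqref{eqpsi} and \eqref{eqtwo}, $b\int_{Q_L}\psi\le\frac h4\int_{Q(z)}\chi$. Using the
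first estimate in \eqref{eqL1} twice, we conclude that
\begin{equation*}
 \int_{Q(z)}(\mu_3-b)\psi\ge\frac34h\int_{Q(z)}\chi-C\delta\Phi
 \ge\Big(\frac34-C'\delta\Big)\Phi .
\end{equation*}

\medskip\noindent\emph{Transport term.}
By \eqref{eqdiv} with $V=\mu$, passing to another section changes the left-hand side by at
most $r^{-1}\int_{Q_{L,T}}|\mu'|\lesssim\delta\Phi$. For small $\delta$ we therefore have
\begin{equation}\label{eqall}
 \int_{Q(t)}(\mu_3-b)\psi\ge\frac\Phi2\qquad\text{for a.e. }t\in(0,T).
\end{equation}

\medskip\noindent\emph{Exterior term.}
For a.e.\ $t\in(0,r)\subset(0,T)$, the definition of $\mu$ and \eqref{eqdiv} with $V=B$ give
\begin{align*}
 \int_{Q(t)}(\mu_3-b)\psi
 &=\int_{Q(t)}(\nabla\times j_A)_3\psi+\int_{Q_L\times(t-r,t)}B'\cdot\nabla'\psi
   +\int_{Q(t-r)}(B_3-b)\psi\\
 &\le\frac1r\int_{Q(t)}\sqrt g\,\psi+\frac1r\int_{Q_L\times(-r,r)}\sqrt g\,\psi
   +\int_{Q(t-r)}\sqrt g\,\psi .
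\end{align*}
Here we integrated the first term by parts, and used that $Q(t-r)$ lies outside the slab.
Averaging over $t$, and recalling \eqref{eqall} and $r\ge1$, we get
$\Phi\lesssim r^{-1}\int_{Q_L\times(-r,r)}\sqrt g\,\psi$. By Cauchy-Schwarz, \eqref{eqpsi}
and \eqref{eqtwo},
\begin{equation*}
 \Phi^2\lesssim\frac Gr\int_{Q_L}\psi^2
 \lesssim\frac{\delta^2\Phi T}{\ell r}\cdot\frac{r^2}{\ell^2}\cdot\frac\Phi\kappa
 =\delta^2\Phi^2\frac{Tr}{\kappa\ell^3}\le\delta^2\Phi^2 .
\end{equation*}
This is a contradiction for small $\delta$.
\end{proof}

\subsection{Small periods}
The next lemma says that each section costs at least as much as the boundary of a single
tube. It is needed for \eqref{eqgeneral} and Remark \ref{remL}, but not for \eqref{eqmain}.

\begin{lemma}\label{lemmasmall}
If $\kappa\Phi\ge1$, then $G\gtrsim(\kappa\Phi)^{1/2}T$.
\end{lemma}

\begin{proof}
It suffices to show that $\kappa\Phi\lesssim G(z)+G(z)^2$ for a.e.\ $z\in(0,T)$, and we may
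assume $G(z)\le h\Phi/8$. Then \eqref{eqvolume} gives
$\Phi/2\le h\int_{Q(z)}\chi\le2\Phi$. In particular, the mean $\bar\chi$ of $\chi$ on $Q(z)$
is at most $2b/h\le1/2$. By the Sobolev-Poincar\'e inequality
$\|\chi-\bar\chi\|_{L^2}\lesssim\|\nabla'\chi\|_{L^1}$ on the square and by
\eqref{eqsurface},
\begin{equation*}
 \frac{\Phi}{4h}\le(1-\bar\chi)\int_{Q(z)}\chi
 =\int_{Q(z)}\big[\chi(1-\chi)+(\chi-\bar\chi)^2\big]
 \lesssim\frac{G(z)+G(z)^2}{\kappa^2}.\qedhere
\end{equation*}
\end{proof}

\section{Upper bound}\label{secupper}
\begin{theorem}\label{theoupper}
If $\Phi\in2\pi\Z$ and $\kappa\Phi\ge1$, there is an admissible pair with $|u|\le1$ and
\begin{equation*}
 G\lesssim\frac{\Phi T}\ell+(\kappa\Phi)^{1/2}T .
\end{equation*}
\end{theorem}

We construct in turn the normal region, the magnetic field and the order parameter.

\subsection{Construction of the normal region}
Each period will contain $N^2$ trees, at distance $D$ from each other. A tree is a bundle
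of $4^I$ square tubes of side $a$. In the middle of the slab they are packed into a square
of side $w$, and at the surface they are spread evenly over a square of side $d$. With
$w_0:=(\Phi/h)^{1/2}\ge1/\kappa$ we set
\begin{equation*}
 N:=\Big\lceil\frac{w_0}\ell\Big\rceil,\qquad w:=\frac{w_0}N,\qquad
 D:=\frac LN=w\sqrt{\frac hb},\qquad d:=\min\Big\{D,\frac{3wr}\ell\Big\}.
\end{equation*}
Then $w\le\ell$, $w<d\le D$, and $1/w\le1/\ell+1/w_0\le2\kappa\le1$. In particular,
\emph{it is enough to achieve $G\lesssim\Phi T/w$}. Let $I\ge0$ be the least integer with
$4^I\ge\kappa w$, and put $a:=2^{-I}w$ and $M:=2^IN$. Then
\begin{equation}\label{eqa}
 \kappa a^2\sim w,\qquad\kappa a\gtrsim1,\qquad ha^2M^2=\Phi .
\end{equation}
We shall also use that
\begin{equation}\label{eqcosts}
 \frac{\kappa d^2}T\lesssim\frac Tw,\qquad\kappa a\lesssim\frac Tw,
 \qquad\text{and, if $d<D$,}\quad\frac{\kappa w^2}d\lesssim\frac Tw .
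\end{equation}
The first bound follows from $d\le3r$ and $\kappa r^2=T^2/\ell$, and the second from
$\kappa a\le\sqrt{\kappa\ell}=T/r$. If $d<D$, then $9r^2/\ell^2<h/b$, so \eqref{eqtwo}
forces $Tr=\kappa\ell^3$. Thus $\kappa w^2/d\le\kappa\ell^2/r=T/\ell$, which gives the third.

Write $i\in\Z$ as $i=2^Im+p$ with $0\le p<2^I$, and let
$2^{-I}p=\sum_{k=1}^I\e_k2^{-k}$ with $\e_k\in\{0,1\}$. For $z\in[0,T]$ we define
\begin{equation}\label{eqX}
 X_i(z):=Dm+ap+(d-w)\sum_{k=1}^I\e_k2^{-k}\lambda_k(z),\qquad
 \lambda_k(z):=\Big(1-3^k\,\frac{\min\{z,T-z\}}T\Big)_+ .
\end{equation}
Let $K_i(z):=[X_i(z),X_i(z)+a]$ and $K(z):=\bigcup_iK_i(z)$. Note that $X_{i+M}=X_i+L$ and
\begin{equation}\label{eqX0}
 X_i(0)=X_i(T)=Dm+2^{-I}dp .
\end{equation}

\begin{lemma}\label{lemmatree}
\begin{enumerate}
\item[(i)] We have $X_{i+1}\ge X_i+a$, and some $y\in\R$ belongs to none of the sets $K(z)$.
\item[(ii)] The speed $v(z):=\max_i|\dot X_i(z)|$ satisfies $\int_0^Tv^2\lesssim d^2/T$.
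\item[(iii)] The set $K(z)\cap[0,L)$ is a union of $2^{\sigma(z)}N$ intervals of length
$2^{-\sigma(z)}w\ge a$, where $\int_0^T2^{\sigma(z)}dz\lesssim T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) When $p$ increases by one, a digit $\e_k$ changes from $0$ to $1$ and all later digits
change from $1$ to $0$. Since $\lambda_1\ge\lambda_2\ge\dots\ge0$, the sum in \eqref{eqX}
does not decrease. Moreover, the intervals with a given $m$ stay in
$[Dm,\,Dm+d-2^{-I}(d-w)]$, a compact subset of $[Dm,Dm+D)$.

(ii) We have $|\dot\lambda_k|=3^k/T$ on the set $\{\lambda_k>0\}$, which has measure
$2\cdot3^{-k}T$. Hence
$\|v\|_{L^2}\le d\sum_k2^{-k}(2\cdot3^k/T)^{1/2}\lesssim d/\sqrt T$.

(iii) Let $\sigma(z)$ be the number of $k\in\{1,\dots,I\}$ with $\lambda_k(z)>0$. The
intervals which share $m,\e_1,\dots,\e_{\sigma(z)}$ join to form one interval of length
$2^{-\sigma(z)}w$. Finally, $\int_0^T2^{\sigma}\le T+2T\sum_k(2/3)^k$.
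\end{proof}

The tubes are the sets
\begin{equation*}
 \omega_{ij}:=\{x:\ 0<x_3<T,\ x'\in K_i(x_3)\times K_j(x_3)\},\qquad i,j\in\Z .
\end{equation*}
By (i) their interiors are disjoint. Their union $\omega$ is the normal region; its sections
are $K(z)\times K(z)$ and have area $\Phi/h$ per period. The complement $W$ of $\omega$ in
the slab is open and connected. Indeed, each point of $W$ lies on a line in $W$ parallel to
$e_1$ or $e_2$, and this line meets one of the two intersecting walls $\{x_1=y\}$ and
$\{x_2=y\}$, which avoid $\omega$.

\subsection{Construction of the magnetic field}
At the critical field a tube would carry $\nu:=ha^2/(2\pi)$ flux quanta. For $0\le i,j<M$
we replace $\nu$ by the integer
\begin{equation*}
 n_{ij}:=\lfloor\nu(i+1)(j+1)\rfloor-\lfloor\nu i(j+1)\rfloor
 -\lfloor\nu(i+1)j\rfloor+\lfloor\nu ij\rfloor ,
\end{equation*}
and we extend $n_{ij}$ with period $M$ in both indices. Sums over a block, that is, over a
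product of two intervals in $\{0,\dots,M-1\}$, telescope. Therefore
\begin{equation}\label{eqblock}
 \Big|\sum_{(i,j)\in R}(n_{ij}-\nu)\Big|\le2\qquad\text{for every block }R .
\end{equation}
For the full block the sum is zero, because $\nu M^2=\Phi/(2\pi)$ is an integer. In the slab
we set
\begin{equation*}
 B:=\sum_{i,j\in\Z}\frac{2\pi n_{ij}}{a^2}\,\big(\dot X_i(x_3),\dot X_j(x_3),1\big)\,
 \one_{\omega_{ij}} .
\end{equation*}
Each summand describes the rigid translation of a square. It is thus divergence free, with
flux $2\pi n_{ij}$. By \eqref{eqblock} and \eqref{eqa},
\begin{equation}\label{eqBin}
 |B_3-h|\le\frac{4\pi}{a^2}\lesssim\frac\kappa w\le\kappa
 \qquad\text{and}\qquad|B'|\lesssim\kappa v\qquad\text{in }\omega .
\end{equation}
To extend $B$ outside the slab we use the following estimate.

\begin{lemma}\label{lemmaext}
Let $f\in L^\infty(\R^2)$ be $P\Z^2$-periodic, where $L/P\in\N$, and let $\bar f$ be its
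mean. Suppose that $|\int_Rf|\le\Lambda(t)$ for every axis-parallel square $R$ of side
$t\le P$. Then there is a periodic divergence-free field $H$ on $\{x_3<0\}$ with trace
$H_3(\cdot,0)=f-\bar f$ and
\begin{equation*}
 \int_{Q_L\times(-\infty,0)}|H|^2\le4\|f\|_{L^1(Q_L)}\int_0^P\frac{\Lambda(t)}{t^2}\,dt .
\end{equation*}
\end{lemma}

\begin{proof}
Write $f=\sum_k\hat f(k)e^{ik\cdot x'}$ with $k\in(2\pi/P)\Z^2$. Let $H$ be the gradient of
the harmonic function $\sum_{k\ne0}|k|^{-1}\hat f(k)e^{ik\cdot x'+|k|x_3}$. Let $f_t(x')$ be
the mean of $f$ on the square of side $t$ centred at $x'$. For $k\ne0$ we have $1/|k|\le P$,
and $|\hat f_t(k)|\ge\frac12|\hat f(k)|$ if $t\le1/|k|$. Hence
\begin{equation*}
 \int_{Q_L\times(-\infty,0)}|H|^2=L^2\sum_{k\ne0}\frac{|\hat f(k)|^2}{|k|}
 \le4\int_0^P\|f_t\|_{L^2(Q_L)}^2\,dt .
\end{equation*}
We conclude with $\|f_t\|_{L^1}\le\|f\|_{L^1}$ and $\|f_t\|_{L^\infty}\le\Lambda(t)/t^2$.
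\end{proof}

\begin{lemma}\label{lemmaoutside}
The field $B$ has a periodic divergence-free extension to $\R^3$ with
\begin{equation*}
 \int_{Q_L\times(\R\setminus(0,T))}|B-be_3|^2\lesssim\frac{\Phi T}w .
\end{equation*}
\end{lemma}

\begin{proof}
The trace of $B_3$ on either face is $f^0+f^1$, where $f^0:=h\one_{K(0)\times K(0)}$ has
mean $b$ and the rounding error $f^1$ has mean zero. Let $H^0$ and $H^1$ be the
corresponding fields from Lemma \ref{lemmaext}. We set $B:=be_3+H^0+H^1$ below the slab, and
$B(x',T+t):=(-B',B_3)(x',-t)$ above it. To estimate the energies of $H^0$ and $H^1$ we use
$\int_0^\infty\min\{t,s\}^2t^{-2}dt=2s$.

We have $\|f^0\|_{L^1(Q_L)}=\Phi$. If $d=D$, then by \eqref{eqX0} we can take $P=2^{-I}D$
and $\Lambda(t)=h\min\{t,a\}^2$, so the energy of $H^0$ is $\lesssim\Phi\kappa a$. If $d<D$,
we take $P=D$. The points $X_i(0)$ are at least $2^{-I}d$ apart, so an interval of length
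$t\le D$ meets $K(0)$ in a set of measure at most
\begin{equation*}
 \min\Big\{t,\ a+\frac wd\,t,\ w\Big\}\le\min\{t,a\}+\frac wd\min\{t,d\}.
\end{equation*}
We take for $\Lambda(t)$ the square of this bound multiplied by $h$, and find that the
energy of $H^0$ is $\lesssim\Phi\kappa(a+w^2/d)$. In both cases it is $\lesssim\Phi T/w$ by
\eqref{eqcosts}.

For the rounding error we take $P=L$. We have $|f^1|\le4\pi/a^2$ and
$\|f^1\|_{L^1(Q_L)}\le4\pi M^2$. Modulo periods, a square of side $t\le L$ consists of at
most four rectangles in $[0,L]^2$. For each rectangle, the squares $K_i(0)\times K_j(0)$
which it overlaps form at most nine blocks (interior, edges, corners), and the covered
fraction of a square is constant on each block. By \eqref{eqblock} we can therefore take
$\Lambda(t)=C\min\{t/a,1\}^2$. The energy of $H^1$ is
$\lesssim M^2/a\sim\Phi/(aw)\lesssim\Phi T/w$.
\end{proof}

\begin{lemma}\label{lemmaA}
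Let $B$ be periodic and divergence free on $\R^3$, with $B-be_3\in L^2(Q_L\times\R)$. Then
$B=\nabla\times A$ for some $A\in H^1_\loc$ such that $\Div A=0$ and $A-bx_1e_2$ is periodic.
\end{lemma}

\begin{proof}
Let $\bar B(x_3)$ be the mean of $B$ on $Q(x_3)$. By \eqref{eqflux}, $\bar B_3=b$. The field
$B-\bar B\in L^2(Q_L\times\R)$ is divergence free and contains only frequencies of modulus
at least $2\pi/L$, so $(-\Delta)^{-1}(B-\bar B)\in H^2$. Take
\begin{equation*}
 A:=\nabla\times(-\Delta)^{-1}(B-\bar B)
 +\Big(\int_0^{x_3}\bar B_2,\ bx_1-\int_0^{x_3}\bar B_1,\ 0\Big).\qedhere
\end{equation*}
\end{proof}

\subsection{Construction of the order parameter}
\begin{proof}[Proof of Theorem \ref{theoupper}]
Let $B$ be the field of Lemma \ref{lemmaoutside}, and $A$ its potential from Lemma
\ref{lemmaA}. In $W$ the curl and the divergence of $A$ vanish, so $A$ is smooth there. Let
$\gamma$ be a closed curve in $W$. The flux of the divergence-free field
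$B\one_{\omega_{ij}}$ through a surface in the slab spanning $\gamma$ is $2\pi n_{ij}$ times
the number of turns of $\gamma$ around $\omega_{ij}$. By Stokes' theorem, the circulation of
$A$ along $\gamma$ belongs to $2\pi\Z$. Integrating $A$ along paths therefore defines a
smooth function $\theta:W\to\R/2\pi\Z$ with $\nabla\theta=A$. We set
\begin{equation*}
 \eta(x):=\min\big\{1,\ \kappa\dist\big(x',K(x_3)\times K(x_3)\big)\big\},\qquad
 u:=\begin{cases}\eta e^{i\theta}&\text{in }W,\\0&\text{in }\omega.\end{cases}
\end{equation*}
The function $\eta$ is Lipschitz and vanishes on $\omega$, with $|\nabla'\eta|\le\kappa$ and
$|\partial_3\eta|\le2\kappa v$. Approximating it by $(\eta-\e)_+$ shows that $u\in H^1_\loc$
and $|\nabla_Au|=|\nabla\eta|$. For $k\in L\Z^2\times\{0\}$ we have
$A(\cdot+k)=A+\nabla(bk_1x_2)$. As $W$ is connected,
$\theta(\cdot+k)=\theta+bk_1x_2+c_k$ with a constant $c_k$. This is the periodicity required
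of an admissible pair.

It remains to estimate $G(z)$ for $0<z<T$. In the slab, $g$ vanishes a.e.\ outside $\omega$
and the transition layer $U:=\{0<\eta<1\}$. We have $g\lesssim\kappa^2(1+v^2)$ in $U$, and
$g\lesssim\kappa^2(w^{-2}+v^2)$ in $\omega$ by \eqref{eqBin}. By Lemma
\ref{lemmatree}(iii), a section of $\omega$ consists of $4^\sigma N^2$ squares per period,
of side $2^{-\sigma}w\ge a\gtrsim1/\kappa$. Hence
\begin{equation*}
 |U\cap Q(z)|\lesssim4^\sigma N^2\,\frac{2^{-\sigma}w}\kappa
 \sim\frac{2^\sigma\Phi}{\kappa^2w}\lesssim\frac\Phi\kappa\sim|\omega\cap Q(z)| ,
\end{equation*}
and consequently
\begin{equation*}
 G(z)\lesssim\frac{2^{\sigma(z)}\Phi}w+\kappa\Phi\,v(z)^2+\frac{\kappa\Phi}{w^2}.
\end{equation*}
The three terms are the costs of the interfaces, of the transport and of the rounding. By
Lemma \ref{lemmatree}, \eqref{eqcosts} and $\kappa\le w$, the integral of each over $(0,T)$
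is $\lesssim\Phi T/w$. Together with Lemma \ref{lemmaoutside} this gives
$G\lesssim\Phi T/w$.
\end{proof}

\begin{remark}\label{remmin}
The minimum in Theorem \ref{theomain} is attained. Take a minimizing sequence with
$|u_n|\le1$, and change gauge so that $A_n$ is given by the formula in Lemma \ref{lemmaA}.
Then $(u_n,A_n)$ is bounded in $H^1_\loc$, and translation by $k\in L\Z^2\times\{0\}$ acts
by the gauge function $bk_1x_2+c_{k,n}$ with $c_{k,n}\in[0,2\pi]$. A subsequence therefore
converges weakly to an admissible pair, which is a minimizer by lower semicontinuity.
\end{remark}

\end{document}
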